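\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\z}{\mathbf{z}}

\title{A short proof of sub-exponential mixing\\
for open systems with particle-disk interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finitely many particles that exchange energy through a rotating disk
and are thermalized by two heat reservoirs. Yarmola proved that this system has
a unique steady state, which is absolutely continuous and attracts every initial
distribution, and that mixing is not exponential. We give a short, self-contained
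proof of the whole theorem. Existence, uniqueness and convergence follow together
from one asymptotic lower bound. The slow rate follows from an exact identity for
the particles that have not yet collided.
\end{abstract}

\section{Introduction}

When a mechanical system is coupled to reservoirs at unequal temperatures, there
is usually no formula for its steady state. Before heat transport can be studied,
one must prove that a steady state exists and that the system approaches it. For
particle systems the obstacle is that a reservoir can emit an arbitrarily slow
particle, which then keeps the memory of its state for an arbitrarily long time.

For billiards in which the particles interact only with thermostats, this obstacle
was overcome in \cite{KY,Y13}. It is also familiar from the collisionless gas with
diffusely reflecting walls, which relaxes at a polynomial rate \cite{AG,B,BF}. In
those models the particles are independent. Rotating disks
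\cite{RKN,LLM,EY} let them exchange energy, and the system can then no longer be
reduced to one particle. For a stochastic version of this interaction, Li and
Young \cite{LiY} showed that the rate of convergence is essentially $t^{-2}$.

We consider the mechanical model of Yarmola \cite{Y}, in which one rotating disk
sits at the center of a circular container whose two halves are reservoirs. The
proof of the main theorem in \cite{Y} estimates a sequence of approximate
regeneration times. It then joins any two states of a compact set by a controlled
path, carries densities along that path, and applies two theorems of Meyn and
Tweedie. The slow rate is deduced from upper and lower bounds on the mass of slow
particles. For absolute continuity the reader is referred to an argument in
\cite{KY}.

Our proof is shorter for three reasons. First, we use the lower bound method of
Lasota and Yorke \cite{LY}, in a form that takes a few lines to prove. It replaces
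regeneration times and irreducibility by one first-moment estimate, made for each
particle separately. Second, this method accepts any nonzero minorizing measure.
So we need not reach prescribed states, and it is enough to follow the times and
places at which particles visit the reservoirs. Third, the event that some
particle has no collision up to time $t$ can be read from the initial state and
also from the final state. This gives the slow rate with no upper bound on the
mass of slow particles.

Several ingredients come from earlier work. From \cite{Y} we take the bound on a
flight time by the normal velocity at the disk, the sets $B_t$ of
section~\ref{sect:slow}, and the plan of keeping the particles away from the disk
while one of them resets it by two hits. Doeblin bounds obtained from repeated
diffuse reflections appear in \cite{B}. Lower bounds on the rate of convergence
are obtained from particles that have not yet collided in \cite{AG,Y13,LiY}. Our
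first-moment estimate is the residual lifetime bound of renewal theory. No result
of these papers is assumed.

Section~\ref{sect:settings} describes the model and states the theorem.
Section~\ref{sect:existence} proves existence, uniqueness, mixing and absolute
continuity, and section~\ref{sect:slow} proves the bounds on the rate.

\section{Settings}\label{sect:settings}

Let $\Gamma$ and $D$ be concentric disks of radii $\rho=R+d$ and $R$, and put
$\alpha=R/\rho$. Two walls on the vertical axis cut $\Gamma\setminus D$ into
halves. Their outer boundaries are the closed half-circles
$\partial\Gamma_1,\partial\Gamma_2$. There are $k\ge1$ particles, with positions
$x_i$ and velocities $v_i$, and particle $i$ is assigned once and for all to the
half $j(i)$. The disk $D$ has angle $\theta\in\mathbb R/2\pi\mathbb Z$ and angular
velocity $\omega=\dot\theta$. Particles fly freely and are reflected specularly by
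the walls. We reserve the word \emph{collision} for the following two events.
\begin{itemize}
\item At $\partial D$, the normal and tangential components of the velocity and
the angular velocity change by
$(v_\perp,v_{\tan},\omega)\mapsto(-v_\perp,\omega,v_{\tan})$.
\item At $\partial\Gamma_j$, the particle is \emph{emitted} again from the same
point. Its new speed $s>0$ and angle $\varphi\in(-\frac\pi2,\frac\pi2)$ to the
inward normal have the law
\begin{equation}\label{eq:law}
\frac{2\beta_j^{3/2}}{\sqrt\pi}\,s^2e^{-\beta_js^2}\cos\varphi\,ds\,d\varphi,
\end{equation}
where $\beta_1,\beta_2>0$ are the inverse temperatures.
\end{itemize}
The phase space $\Omega$ consists of the states
$\z=(x_1,v_1,\dots,x_k,v_k,\theta,\omega)$ in which no particle is at rest or
heading for a tangential collision with $D$. On the boundary we record outgoing
velocities. Simultaneous collisions are resolved in a fixed order. At the end of a
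wall, the collision is followed by a reflection if one is needed.

Reflection in the vertical axis preserves both circles, so the walls can be
unfolded. They affect neither lengths of flights nor the absolute values of normal
and tangential velocities. In particular, a particle hits $D$ at most once between
two visits to $\partial\Gamma$. An emitted particle hits $D$ transversally exactly
when $|\sin\varphi|<\alpha$. By conservation of angular momentum in free flight,
it arrives with
\begin{equation}\label{eq:impact}
|v_{\tan}|=s|\sin\varphi|/\alpha,\qquad
|v_\perp|=s\sqrt{1-\sin^2\varphi/\alpha^2}.
\end{equation}

We build the process from independent random variables $V_{i,n}=(s,\varphi)$ with
law \eqref{eq:law}, $j=j(i)$, using $V_{i,n}$ for the $n$th emission of particle
$i$. Almost surely no emission has $|\sin\varphi|=\alpha$, and infinitely many
flights of each particle last longer than $1$. We thus obtain a Markov process
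$\Phi_t$ on $\Omega$, defined for all $t\ge0$. Denote its transition kernel by
$\cP^t$ and its law at time $t$, for the initial distribution $\lambda$, by
$\lambda\cP^t$. Let $\|\lambda-\lambda'\|=\sup_B|\lambda(B)-\lambda'(B)|$.

\begin{theorem}[Yarmola \cite{Y}]\label{thm:main}
The process $\Phi_t$ has exactly one invariant probability measure $\mu$, and
$\mu$ is absolutely continuous. For every initial distribution $\lambda$ we have
$\|\lambda\cP^t-\mu\|\to0$, and $\mu$ is mixing. The mixing is not exponential, and
for a large class of $\lambda$ one has
$\liminf_{t\to\infty}t^2\|\lambda\cP^t-\mu\|>0$.
\end{theorem}

The last sentence is made precise in Prop.~\ref{prop:slow}. The class given there
contains the one in \cite{Y}, as well as all point masses.

\section{Existence and Mixing}\label{sect:existence}

\begin{definition}
A nonzero measure $\nu$ is an \emph{asymptotic lower bound} if for every
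probability measure $\lambda$ we have $\lambda\cP^t\ge\nu$ for all sufficiently
large $t$. The threshold may depend on $\lambda$.
\end{definition}

The following is a version for measures of the theorem of Lasota and Yorke
\cite{LY}; see also \cite{GG}.

\begin{theorem}\label{thm:LY}
If an asymptotic lower bound exists, then there is a unique invariant probability
measure $\mu$, and $\|\lambda\cP^t-\mu\|\to0$ for every probability measure
$\lambda$.
\end{theorem}

We prove this in \ref{sub:idea}. In \ref{sub:existence} we reduce its hypothesis
to two propositions, which are proved in \ref{sub:flights} and \ref{sub:minor}.
Mixing and absolute continuity are treated in \ref{sub:mixing}.

\subsection{The lower bound idea: proof of Theorem \ref{thm:LY}}\label{sub:idea}

Let $\nu$ be an asymptotic lower bound. Halving it if necessary, assume
$\varepsilon=\nu(\Omega)<1$.

Every nonempty family of finite positive measures has a greatest lower bound. Fix
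$\lambda$ and put $m_s=\inf_{t\ge s}\lambda\cP^t$. These measures have mass at most
$1$ and increase with $s$ to a measure $m\ge\nu$. For $r\ge0$ we have
$m_s\cP^r\le\lambda\cP^{t+r}$ for all $t\ge s$, and so $m_s\cP^r\le m_{s+r}\le m$.
Letting $s\to\infty$ gives $m\cP^r\le m$. The two sides have the same mass, so
they are equal. Thus $\mu=m/m(\Omega)$ is invariant.

Next, $\|\lambda\cP^t-\lambda'\cP^t\|$ is nonincreasing in $t$. Let $\Delta\le1$ be
the supremum of its limit over all pairs of probability measures
$\lambda,\lambda'$. For any such pair and large $s$ we can write
\[
\lambda\cP^s=\nu+(1-\varepsilon)\lambda_1,\qquad
\lambda'\cP^s=\nu+(1-\varepsilon)\lambda_1'
\]
with probability measures $\lambda_1,\lambda_1'$. Subtracting, we get
$\Delta\le(1-\varepsilon)\Delta$, so $\Delta=0$. The choice $\lambda'=\mu$ gives
convergence, and hence uniqueness. \qed

\subsection{Proof of existence}\label{sub:existence}

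If particle $i$ is heading for the disk, let $w_i$ be the value of $|v_\perp|$ with
which it will arrive. Otherwise let $w_i=|v_i|$. This positive number depends only
on $(x_i,v_i)$. Put
\[
h_i=2\rho/w_i .
\]
A collision with $D$ preserves $|v_\perp|$, whatever the value of $\omega$. So
until the particle reaches $\partial\Gamma$, its speed is at least $w_i$, and $w_i$
does not decrease. Its path is either part of a chord or consists of two legs
shorter than $\rho$. Therefore, whatever the other particles do,
\begin{equation}\label{eq:h}
\text{particle $i$ reaches $\partial\Gamma$ within time $h_i$, and $h_i$ does not
increase until then.}
\end{equation}
For $L>0$ let $C_L=\{\z\in\Omega: h_i\le L\text{ for all }i\}$.

\begin{proposition}\label{prop:tight}
There is $L$ such that, for every probability measure $\lambda$, we have
$\lambda\cP^t(C_L)\ge\frac12$ for all sufficiently large $t$.
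\end{proposition}

\begin{proposition}\label{prop:minor}
For every $L$ there are $T>0$ and a nonzero measure $\nu$ such that
$\cP^T(\z,\cdot)\ge\nu$ for all $\z\in C_L$.
\end{proposition}

Together these give $\lambda\cP^{t+T}\ge\nu/2$ for all large $t$. By
Theorem~\ref{thm:LY}, there is a unique invariant probability measure $\mu$, and
all initial distributions converge to it.

\subsection{Estimates for flight times: proof of Prop.~\ref{prop:tight}}
\label{sub:flights}

Fix a particle $i$. Write $V_n=V_{i,n}$, and let $V$ have the same law. Let
$0<\tau_1<\tau_2<\cdots$ be the emission times of the particle, and $N(J)$ the
number of them in an interval $J$. Since $V_n$ is not used before time $\tau_n$, it
is independent of $\tau_n$. Summing over $n$ gives Wald's identity: for every Borel
set $S$,
\begin{equation}\label{eq:wald}
\EE\,\#\{n:\tau_n\in J,\ V_n\in S\}=\PP(V\in S)\,\EE N(J).
\end{equation}

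Consider the slow emissions $S_t=\{s<d/t,\ |\varphi|<\pi/3\}$. By \eqref{eq:law}
there is $c_0>0$ such that
\begin{equation}\label{eq:slow}
\PP(V\in S_t)\ge c_0t^{-3}\qquad(t\ge1).
\end{equation}
After such an emission the particle travels at least the distance $d$ before its
next collision, which takes longer than $t$. So an interval of length $t$ contains
at most one emission in $S_t$. With $t=1$, \eqref{eq:wald} and \eqref{eq:slow}
give $\EE N(J)\le1/c_0$ for every interval $J$ of length $1$.

The value of $h_i$ just after an emission is a function $H$ of $V$. By
\eqref{eq:impact},
\[
H=\frac{2\rho}{s}\ \text{ if }|\sin\varphi|>\alpha,\qquad
H=\frac{2\rho}{s\sqrt{1-\sin^2\varphi/\alpha^2}}\ \text{ if }|\sin\varphi|<\alpha .
\]
Under \eqref{eq:law}, $s$ and $\sin\varphi$ are independent, $\EE(1/s)<\infty$, and
$\sin\varphi$ is uniform on $(-1,1)$. Hence $\EE H<\infty$.

Suppose that $h_i(\Phi_t)>L$. If $\tau_1>t$, then $h_i(\Phi_0)>t$ by \eqref{eq:h}.
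Otherwise, the last emission time $\tau_n\le t$ lies in $(t-m-1,t-m]$ for some
integer $m\ge0$, and \eqref{eq:h} gives $H(V_n)>\max(L,m)$. Applying
\eqref{eq:wald} to each of these intervals, we get
\[
\lambda\cP^t(h_i>L)\le\lambda(h_i>t)+\frac1{c_0}\sum_{m\ge0}\PP\big(H>\max(L,m)\big).
\]
Since $\sum_m\PP(H>m)<\infty$, the last term tends to $0$ as $L\to\infty$. It
involves neither $\lambda$ nor $t$. Choose $L$ to make it at most $1/(4k)$ for
every $i$. The first term is at most $1/(4k)$ for large $t$. Summing over $i$
completes the proof. \qed

\subsection{Minorization on $C_L$: proof of Prop.~\ref{prop:minor}}\label{sub:minor}

Chords of $\Gamma$ miss $D$ exactly when they are shorter than
$\ell=2\sqrt{\rho^2-R^2}$. Fix an integer $M\ge2$ with $\pi\rho/M<\ell$. A
\emph{walk} is a sequence of $M$ consecutive flights of one particle, from
$\partial\Gamma$ to $\partial\Gamma$, none of which touches $D$. The next lemma says
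that a walk can forget where and when it began. Here $dy$ denotes arc length.

\begin{lemma}\label{lem:walk}
For every $T>1$ there is $c>0$ with the following property. Let a particle be
emitted at any time $t_0$ from any point $x\in\partial\Gamma_j$. Restricted to the
event that its next $M$ flights form a walk, the law of the time and place
$(\tau,y)$ at which they end dominates $c\,d\tau\,dy$ on
$[t_0+1,t_0+T]\times\partial\Gamma_j$.
\end{lemma}

\begin{proof}
In Cartesian coordinates, \eqref{eq:law} has density proportional to
$(v\cdot n_x)e^{-\beta_j|v|^2}$, where $n_x$ is the inward normal. A straight flight
from $x$ to $y\in\partial\Gamma_j$ of duration $t$ has $v=(y-x)/t$, and the map
$(t,y)\mapsto v$ has Jacobian $|(y-x)\cdot n_y|/t^3$. On a circle,
$|(y-x)\cdot n_x|=|(y-x)\cdot n_y|=|x-y|^2/(2\rho)$. So the straight flights that
miss $D$ give $(t,y)$ the density
\[
q(t,x,y)=\mathrm{const}\cdot\frac{|x-y|^4}{t^4}\,e^{-\beta_j|x-y|^2/t^2}
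\qquad(t>0,\ |x-y|<\ell).
\]
Extended by zero, $q$ is lower semicontinuous. For $M$ such flights the density is
\[
q_M(t,x,y)=\int q(t_1,x,y_1)\,q(t_2,y_1,y_2)\cdots
q(t-t_1-\dots-t_{M-1},y_{M-1},y)\prod_{n<M}dt_n\,dy_n ,
\]
which is lower semicontinuous by Fatou's lemma. Any two points of
$\partial\Gamma_j$ are joined by exactly $M$ chords with lengths in $(0,\ell)$: take
equally spaced intermediate points and perturb them if necessary. So for $t>0$ the
integrand is positive on a nonempty open set, and $q_M>0$. Hence $q_M$ has a
positive minimum on the compact set
$[1,T]\times\partial\Gamma_j\times\partial\Gamma_j$.
\end{proof}

Call an emission a \emph{shot} if it is aimed at $D$ and has $H\le1$, so that the
particle is back at $\partial\Gamma$ within time $1$. A shot is \emph{soft} if it
reaches $D$ with $|v_{\tan}|\le1$, and \emph{hard} if it does so with
$|v_{\tan}|\ge2$. By \eqref{eq:impact} these are conditions on $V$ alone, and both
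have positive probability. Put
\[
J_1=[L+1,L+2],\qquad J_2=[L+4,L+11],\qquad J_3=[L+13,L+14],\qquad T=L+14,
\]
and take $c$ from Lemma~\ref{lem:walk}. Fix $\z\in C_L$.

\medskip\noindent\textbf{Decoupling the particles.}
Run the system from $\z$, removing each particle when it reaches $\partial\Gamma$.
This motion is deterministic and is over by time $L$. It specifies the time and
place of the first emission of each particle, and the state of the disk at time
$L$. These data remain correct for the true process as long as no emitted particle
touches $D$ by time $L$. From its first emission on, we ask each particle to follow
an itinerary.
\begin{itemize}
\item A particle $i\ge2$ makes a walk ending at a time in $J_3$, and then has no
collision up to time $T$.
\item Particle $1$ makes a walk ending in $J_1$, a soft shot, a walk ending in
$J_2$, a hard shot, and a walk ending in $J_3$. It then has no collision up to
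time $T$.
\end{itemize}
Every walk starts at least one unit of time before the interval in which it must
end, so Lemma~\ref{lem:walk} applies to it.

Let each particle $i\ge2$ evolve by itself, and particle $1$ together with the
disk, for as long as it follows its itinerary. These $k$ motions use different
sequences $(V_{i,n})_n$, so they are independent. When all the itineraries are
completed, they make up the true trajectory. We can therefore bound their laws
separately and multiply. All laws below are restricted to the event that the
itinerary is followed.

\medskip\noindent\textbf{The particles.}
Emit a particle at a time and place distributed by $d\tau\,dy$ on
$J_3\times\partial\Gamma_j$. Let $\nu_j$ be the distribution of its state at time
$T$, on the event that it has no further collision by then. This measure does not
depend on $\z$, and it is nonzero by \eqref{eq:slow}. By Lemma~\ref{lem:walk},
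conditionally on everything before its last walk, the law of particle $i$ at time
$T$ dominates $c\,\nu_{j(i)}$.

\medskip\noindent\textbf{The disk.}
The first walk of particle $1$ and the soft shot succeed with probability at least
$c\pi\rho\,\PP(V\text{ is a soft shot})$. Condition on this part of the motion. It
leaves the disk with an angular velocity $\omega_1$, where $|\omega_1|\le1$.

The end $(\tau,y)$ of the second walk has a law dominating $c\,d\tau\,dy$ on
$J_2\times\partial\Gamma_{j(1)}$. The hard shot $V$ is independent of it. The shot
reaches $D$ at time $\tau+r$ with tangential velocity $u$, where $r$ and $u$ depend
on $(y,V)$ but not on $\tau$. So for fixed $(y,V)$, the state of the disk at time
$T$ is
\[
\omega(T)=u,\qquad \theta(T)=\mathrm{const}+(\omega_1-u)\,\tau \pmod{2\pi}.
\]
Here $a=|\omega_1-u|\ge1$, and $J_2$ is longer than $2\pi$. As $\tau$ runs through
$J_2$, the angle $\theta(T)$ therefore makes at least $\lfloor a\rfloor$ full turns
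at speed $a$. The image of $d\tau$ dominates
$(\lfloor a\rfloor/a)\,d\theta\ge\frac12\,d\theta$.

Let $\kappa$ be the image under $(y,V)\mapsto u$ of the product of $dy$ and the law
of $V$ restricted to hard shots. It is nonzero and does not depend on $\z$. We have
shown that the conditional law of $(\theta(T),\omega(T))$ dominates
$\frac c2\,d\theta\otimes\kappa$. This pair is determined before the last walk of
particle $1$ begins, so the bounds multiply:
\[
\cP^T(\z,\cdot)\ \ge\ \eta\;\nu_{j(1)}\otimes\cdots\otimes\nu_{j(k)}
\otimes d\theta\otimes\kappa ,
\]
where $\eta=\frac12c^{k+2}\pi\rho\,\PP(V\text{ is a soft shot})>0$ does not depend on
$\z$. \qed

\subsection{Mixing and absolute continuity}\label{sub:mixing}

If $\mu(A)>0$ and $\mu_A=\mu(\,\cdot\mid A)$, then
\begin{equation}\label{eq:mix}
\sup_B\Big|\int_A\cP^t(\z,B)\,d\mu-\mu(A)\mu(B)\Big|=\mu(A)\,\|\mu_A\cP^t-\mu\| .
\end{equation}
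The right side tends to $0$, so $\mu$ is mixing. Since $\mu$ is the limit in total
variation of $\lambda\cP^t$ for any $\lambda$, its absolute continuity follows from
the next lemma.

\begin{lemma}\label{lem:ac}
If $\lambda$ is absolutely continuous, then so is $\lambda\cP^t$.
\end{lemma}

\begin{proof}
Encode the state at time $t$ by
$Z_t=\big((x_i-tv_i,v_i)_{i\le k},\ \theta-t\omega,\ \omega\big)$. For fixed $t$ this
change of coordinates preserves volume, and $Z_t$ is constant during free motion.
It has $3k$ types of jump: particle $i$ enters $D$, leaves $\Gamma$, or meets the
vertical axis. Each type acts on $Z$ by a rule that does not involve $t$. We claim
that each rule preserves absolute continuity.

A trajectory $t\mapsto b+tv$ that makes the crossing in question transversally does
so at a unique time $\tau$ and point $y$. Such trajectories are parametrized by
$(\tau,y,v)$ through $b=y-\tau v$, with Jacobian $\pm v\cdot n_y\ne0$. As
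coordinates take $\tau,y,v$, the angle of the disk at time $\tau$, $\omega$, and the
coordinates of the other particles. The jump changes only $(v,\omega)$. It either
applies an orthogonal map depending on $y$, or replaces $v$ by a vector drawn from
a density. Both operations preserve absolute continuity. The outgoing trajectory is
again transversal at $(\tau,y)$, so the same formula takes us back to $Z$. This
proves the claim.

Now fix a finite sequence of types. On the event that it lists the jumps in
$(0,t]$, we obtain $Z_t$ from $Z_0$ by a fixed composition of these rules. On this
event, $Z_t$ therefore lies in a given null set with probability zero. There are
only countably many such sequences.
\end{proof}

\section{Sub-exponential mixing}\label{sect:slow}

Let $B_t$ be the set of states from which some particle has no collision during
$(0,t]$. This is a condition on the state, because a particle moves
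deterministically until its first collision. The sets $B_t$ decrease to the empty
set.

\begin{proposition}\label{prop:slow}
There is $\varsigma>0$ such that, for all $t\ge1$ and every initial distribution
$\lambda$,
\begin{equation}\label{eq:two}
\|\lambda\cP^t-\mu\|\ge|\lambda(B_t)-\mu(B_t)|
\qquad\text{and}\qquad \mu(B_t)\ge\varsigma/t^2 .
\end{equation}
Consequently $\liminf_{t\to\infty}t^2\|\lambda\cP^t-\mu\|>0$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $\lambda\ge(1+\delta)\mu$ on $B_{t_0}$, or $\lambda\le(1-\delta)\mu$ on
$B_{t_0}$, for some $\delta,t_0>0$;
\item[(ii)] $\lambda(B_t)=o(t^{-2})$. This holds for point masses, and whenever the
initial speeds are bounded away from $0$.
\end{enumerate}
Moreover, $\mu$ is not exponentially mixing: there is a set $A$ with $\mu(A)>0$
such that, for large $t$,
\[
\sup_B\Big|\int_A\cP^t(\z,B)\,d\mu-\mu(A)\mu(B)\Big|\ge\mu(A)\,\frac{\varsigma}{t^2}.
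\]
\end{proposition}

The first alternative in (i) contains the class considered in \cite{Y}.

\begin{proof}
Let $B_t^-$ be the set of states in which some particle, traced backwards with
reflections in the walls, does not meet $\partial\Gamma\cup\partial D$ at any
backward time in $[0,t)$. The events $\{\Phi_0\in B_t\}$ and $\{\Phi_t\in B_t^-\}$
coincide, since both say that some particle has no collision during $(0,t]$. Hence
\[
\lambda\cP^t(B_t^-)=\lambda(B_t)\qquad\text{for every }\lambda .
\]
In particular $\mu(B_t^-)=\mu(B_t)$. Testing $\lambda\cP^t-\mu$ on $B_t^-$ gives the
first inequality in \eqref{eq:two}.

For the second, start the process from $\mu$ and use the notation of
\ref{sub:flights} for particle $1$. The mean emission rate $\gamma=\EE N((0,1])$ is
positive. Otherwise, by stationarity, the particle would never be emitted, contrary
to \eqref{eq:h}. At most one emission in $(0,t]$ belongs to $S_{2t}$. If one does,
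the particle has no collision during $(t,2t]$, and so $\Phi_t\in B_t$. By
\eqref{eq:wald}, \eqref{eq:slow} and stationarity,
\[
\mu(B_t)\ \ge\ \PP(V\in S_{2t})\,\EE N((0,t])
\ \ge\ \frac{c_0}{8t^3}\,\gamma\lfloor t\rfloor\ \ge\ \frac{c_0\gamma}{16\,t^2}.
\]
This proves \eqref{eq:two}.

In case (i) we have $|\lambda(B_t)-\mu(B_t)|\ge\delta\mu(B_t)$ for $t\ge t_0$. In
case (ii) the same bound holds with $\delta=\frac12$ for large $t$. Finally, choose
$t_0\ge1$ with $\mu(B_{t_0})<1$ and put $A=\Omega\setminus B_{t_0}$. For $t\ge t_0$
we have $\mu_A(B_t)=0$, so the last assertion follows from \eqref{eq:mix} and
\eqref{eq:two}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
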